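\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\bbg}{\mathbb{G}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\xx}{\mathscr{X}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kl}{\mathfrak{l}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\br}{\mathbf{R}}
\newcommand{\spec}{\mathrm{Spec}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gal}{\mathrm{Gal}}
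\newcommand{\ec}{\mathrm{Ec}}
\newcommand{\qlbar}{\overline{\mathbf{Q}}_{\ell}}
\newcommand{\ep}{\epsilon}
\newcommand{\lau}{(\!(\ep)\!)}
\newcommand{\pow}{[\![\ep]\!]}

\title[Purity of affine Springer fibers and fundamental domains]
{On the purity of affine Springer fibers and of their fundamental domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma$ be a regular semisimple element in the loop Lie algebra of a connected reductive group. Chen proved that the affine Springer fiber $\xx_{\gamma}$ is cohomologically pure exactly when its fundamental domain $F_{\gamma}$ is, provided that the fundamental domains for the proper Levi subgroups are pure. We give a short proof of this theorem. Each point of $\xx_{\gamma}$ determines a strictly convex function on a Euclidean space, and the reduction to Levi subgroups is read off from the position of its minimum. We then show that the hypothesis on the Levi subgroups can be dropped.
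\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, and put $F=k\lau$ and $\co=k\pow$. Consider a connected reductive group $G$ over $k$, with Lie algebra $\kg$, and its affine grassmannian $\xx=G(F)/K$, where $K=G(\co)$. Let $\gamma\in\kg(F)$ be regular semisimple: it lies in the Lie algebra of a maximal torus $T$ of $G_{F}$, and no root of $T$ vanishes on it. Kazhdan and Lusztig \cite{kl} attach to it the reduced ind-variety
$$
\xx_{\gamma}=\{gK\in\xx\mid \Ad(g^{-1})\gamma\in\kg(\co)\},
$$
which we assume to be non-empty. The following conjecture is the starting point of the approach to the fundamental lemma in \cite{gkm1}.

\begin{conj}[Goresky-Kottwitz-MacPherson]
The affine Springer fiber $\xx_{\gamma}$ is cohomologically pure.
\end{conj}

It is proved for equivalued elements in \cite{gkm2}. Chaudouard and Laumon \cite{cl} formulated a variant for the truncations $\xx_{\gamma}(D)$ of $\xx_{\gamma}$ by suitable polytopes $D$.

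Since $\xx_{\gamma}$ is usually not of finite type, Chen \cite{chen} proposed to replace it by a projective subvariety. Let $M$ be the smallest Levi subgroup containing $T$. The Iwasawa decompositions attach to $x\in\xx$ a vector $H_{P}(x)$ for each parabolic subgroup $P$ with Levi factor $M$, and we write $\ec(x)$ for the convex hull of these vectors. Choose a \emph{regular} point $x_{0}=g_{0}K\in\xx_{\gamma}$, that is, one for which $\Ad(g_{0}^{-1})\gamma$ is regular modulo $\ep$. The \emph{fundamental domain} $F_{\gamma}$ consists of the points $x\in\xx_{\gamma}$ which lie in the same connected component of $\xx$ as $x_{0}$ and satisfy $\ec(x)\subset\ec(x_{0})$. The same construction gives $\xx_{\gamma}^{L}$ and $F_{\gamma}^{L}$ for each Levi subgroup $L$ containing $T$.

Our purpose is to give a simpler proof of the main theorem of \cite{chen}.

\begin{thm}[Chen]\label{main}
Assume that $F_{\gamma}^{L}$ is pure for every Levi subgroup $L\neq G$ containing $T$. Let $D=(H_{P}(x_{0})+e_{P})_{P}$, where $(e_{P})_{P}$ is any positive $(G,M)$-orthogonal family. The following are equivalent:
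\begin{enumerate}
\item $\xx_{\gamma}$ is pure;
\item $F_{\gamma}$ is pure;
\item $\xx_{\gamma}(D)$ is pure.
\end{enumerate}
\end{thm}

The equivalence of (1) and (2) is \cite[theorem 1.2]{chen}. That of (2) and (3) contains \cite[theorem 3.5]{chen}, see example \ref{exadm}. Chen assumes a lower bound on the characteristic of $k$. No such bound enters our arguments, once the regular points defining the fundamental domains are given.

The proof in \cite[\S3]{chen} uses the Arthur-Kottwitz reduction, which also appears in \cite{chenxi}. The polytope $\ec(x_{0})$ is perturbed, and the ambient space is cut into regions indexed by parabolic subgroups. One then shows that each $\ec(x)$ has exactly one face in the corresponding region, that the resulting strata are towers of affine bundles, and that they can be ordered. A further lemma uses minuscule coweights to compare the truncations of the different connected components.

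We replace this combinatorics by a minimisation. Let $h_{x}$ be the support function of $\ec(x)$. A computation in rank one shows that $h_{x_{0}}-h_{x}$ is convex for every $x\in\xx_{\gamma}$. Therefore
$$
\lambda\longmapsto h_{x_{0}}(\lambda)-h_{x}(\lambda)+\tfrac12|\lambda|^{2}
$$
has a unique minimum point $\lambda(x)$. We stratify the component of $x_{0}$ by the value of $\lambda(x)$. The stratum $\lambda=0$ is $F_{\gamma}$. The first order condition for a minimum exhibits each other stratum as the inverse image of a truncation for a proper Levi subgroup, and the strata are ordered by $|\lambda|$. Only the convexity is used, and it is inherited by the truncations which arise. So no perturbation, partition or comparison of truncations is needed. The tower of affine bundles is replaced by one application of the infinitesimal criterion for smoothness.

Once theorem \ref{main} is proved, equivariant localisation shows that its hypothesis is superfluous for the equivalence of (1) and (2).

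\begin{thm}\label{uncond}
For every $\gamma$, the purity of $\xx_{\gamma}$ is equivalent to that of $F_{\gamma}$. It implies the purity of $\xx_{\gamma}^{L}$ and $F_{\gamma}^{L}$ for all Levi subgroups $L$ containing $T$.
\end{thm}

Several ideas used here come from earlier work. Stratifying by the solution of a convex optimisation problem is the method of Kempf \cite{kempf} and Kirwan \cite{kirwan} in invariant theory, and Behrend \cite{behrend} treats canonical parabolic reductions in a similar way. Lemma \ref{convex} restates results of Arthur \cite{arthur} and of Goresky, Kottwitz and MacPherson \cite{gkm3}, and its proof is a condensed form of theirs. The statements of \S\ref{secretr} go back to \cite{kl} and rest on a change of variables due to Harish-Chandra. Variants can be found in \cite[\S3.1]{bv} and \cite[\S3.1]{chi}. We include proofs of all these statements. The plan of removing strata fibered over Levi subgroups, and the comparison of weights in the long exact sequence, are Chen's. Finally, Bezrukavnikov and Varshavsky \cite{bv} use localisation to Levi subgroups, as we do in \S\ref{seclevi}. They prove that the homology of a sufficiently regular truncation of an affine Springer fiber in the affine flag variety injects into that of the whole fiber.

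\subsection*{Notations}

Let $A$ be a maximal torus of $G$ and $S$ the maximal split subtorus of $T$. After conjugating $\gamma$ we may assume that $S\subset A_{F}$, and $M$ is then the centraliser of $S$. Write $\cl(M)$ for the set of Levi subgroups containing $M$, which are those containing $T$, and $\cp(M)$ for the set of parabolic subgroups with Levi factor $M$. For a Levi subgroup $L\supset A$, put $\ka_{L}^{*}=X^{*}(L)\otimes\br\subset\ka_{A}^{*}$, and let $\ka_{L}$ be its dual. We abbreviate $V=\ka_{M}^{*}$. As usual, $\ka_{G}$ is viewed as a direct summand of $\ka_{M}$.

Objects attached to $L$ carry a superscript $L$. The connected components $\xx^{L,\mu}$ of $\xx^{L}\subset\xx$ are the fibers of the map $\nu_{L}:\xx^{L}\to\Lambda_{L}$, where $\Lambda_{L}$ is $X_{*}(A)$ modulo the coroots of $L$. We have $\Lambda_{L}\otimes\br=\ka_{L}$. The kernel of $\Lambda_{L}\to\Lambda_{G}$ is torsion free, because a system of simple coroots of $L$ extends to one of $G$. We put $\xx_{\gamma}^{L,\mu}=\xx_{\gamma}\cap\xx^{L,\mu}$, and we omit $L$ when $L=G$.

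For a parabolic subgroup $Q=LN$ with $L\in\cl(M)$, the retraction $f_{Q}:\xx\to\xx^{L}$ is given by $nlK\mapsto lL(\co)$, for $n\in N(F)$ and $l\in L(F)$. It preserves $\nu_{G}$ and maps $\xx_{\gamma}$ to $\xx_{\gamma}^{L}$. We fix a central cocharacter $\chi_{Q}$ of $L$ with positive weights on the Lie algebra $\kn$ of $N$.

We use the following general facts.

\begin{enumerate}
\item[(a)] The affine grassmannian $\xx^{Q}$ of $Q$ maps bijectively to $\xx$. On the part lying over a component $\xx^{L,\mu}$ this map is a locally closed immersion, and $f_{Q}$ is the projection $\xx^{Q}\to\xx^{L}$. See for instance \cite[\S3]{hr}.

\item[(b)] The Kottwitz homomorphism is surjective and functorial (\cite[\S7]{kottwitz}, \cite[\S2]{pr}). Hence $T(F)\to\Lambda_{G}$ is onto, and the $\xx_{\gamma}^{\nu}$, $\nu\in\Lambda_{G}$, are all isomorphic.

\item[(c)] A smooth variety which is contracted to a single point by an action of $\bbg_{m}$ is an affine space \cite{bb}.

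\item[(d)] For a variety $Z$ over $k$, the group $H^{i}_{c}(Z)=H^{i}_{c}(Z,\qlbar)$ has a weight filtration $W$, with weights $\leq i$. Each $W_{j}$ preserves the exactness of the long exact sequence of a closed subvariety \cite{poids}, \cite{weil2}.
\end{enumerate}

Varieties are reduced and of finite type, but may be reducible or empty. A variety $Z$ is \emph{pure} if $W_{i-1}H^{i}_{c}(Z)=0$ for all $i$. For an ind-projective variety, $H^{i}$ and $W_{j}H^{i}$ are the inverse limits over the projective subvarieties, as in \cite[\S2]{yun}, and purity again means that $W_{i-1}H^{i}=0$ for all $i$.

\section{The fundamental domain}

\subsection{Support functions}

For $\lambda\in V$, let $Q_{\lambda}\supset M$ be the parabolic subgroup whose roots are the $\alpha$ with $\langle\lambda,\alpha^{\vee}\rangle\geq0$. The cones $C_{P}=\{\lambda\in V\mid P\subset Q_{\lambda}\}$, for $P\in\cp(M)$, are the closed chambers of $V$.

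A \emph{$(G,M)$-function} is a function $h:V\to\br$ which is linear on each chamber, say $h=\langle\,\cdot\,,a_{P}\rangle$ on $C_{P}$. To give $h$ is to give the $(G,M)$-orthogonal family $(a_{P})$ in $\ka_{M}$. The family is positive if $h$ is convex across every wall, or equivalently if $h$ is convex. In this case $h=\max_{P}\langle\,\cdot\,,a_{P}\rangle$ is the support function of the convex hull of the $a_{P}$.

For $x\in\xx$, let $H_{P}(x)\in\ka_{M}$ be the image of $\nu_{M}(f_{P}(x))$, and set
$$
h_{x}(\lambda)=\langle\lambda,H_{P}(x)\rangle,\qquad\lambda\in C_{P}.
$$
Write $Q=Q_{\lambda}=LN$. Then $\lambda\in\ka_{L}^{*}$ and the right hand side equals $\langle\lambda,\nu_{L}(f_{Q}(x))\rangle$, so $h_{x}$ is a well defined $(G,M)$-function.

We denote directional derivatives by
$$
\partial_{\lambda}h(\eta)=\lim_{s\to0^{+}}\frac{h(\lambda+s\eta)-h(\lambda)}{s}.
$$
If a function $h$ is convex, so is $\partial_{\lambda}h$, and $\lambda$ is a minimum point of $h$ if and only if $\partial_{\lambda}h\geq0$. The chambers containing $\lambda$ are the $C_{P}$ with $P\subset Q$, and the tangent cone of $C_{P}$ at $\lambda$ is the chamber of $P\cap L$ for the group $L$. Thus $\partial_{\lambda}$ takes $(G,M)$-functions to $(L,M)$-functions. Since $f_{P}=f^{L}_{P\cap L}\circ f_{Q}$, we get
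\begin{equation}\label{deriv}
\partial_{\lambda}h_{x}=h^{L}_{f_{Q}(x)}.
\end{equation}

If $\lambda\in X^{*}(M)$ and $v_{\lambda}$ is a non-zero vector of extremal weight $\lambda$ in an irreducible representation of $G$, the Iwasawa decomposition gives
\begin{equation}\label{hw}
h_{gK}(\lambda)=-\val(g^{-1}v_{\lambda}).
\end{equation}
Each chamber is generated as a cone by finitely many such $\lambda$. It follows that $x\mapsto h_{x}(\lambda)$ is lower semicontinuous for every $\lambda\in V$, and that only finitely many functions $h_{x}$ occur on a subvariety of $\xx$ of finite type.

\subsection{Truncated affine Springer fibers}\label{sectrunc}

Let $F'/F$ be a finite Galois extension splitting $T$, with ring of integers $\co'$ and with the valuation extending that of $F$. Choose $m\in M(F')$ such that $T_{F'}=mA_{F'}m^{-1}$, and put $\gamma'=\Ad(m^{-1})\gamma$. For $x=gK\in\xx_{\gamma}$, the point $x'=m^{-1}gG(\co')$ lies in the affine Springer fiber of $\gamma'$, and it is regular if $x$ is.

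\begin{lem}[Arthur, Goresky-Kottwitz-MacPherson]\label{convex}
For every $x\in\xx_{\gamma}$, the functions $h_{x}$ and $h_{x_{0}}-h_{x}$ are convex.
\end{lem}

\begin{proof}
The function $h_{x'}$ is defined on $\ka_{A}^{*}$, and its restriction to $V$ differs from $h_{x}$ by a linear form depending only on $m$. So we may assume that $T=A_{F}$ and $M=A$.

Let $B,B'\supset A$ be adjacent Borel subgroups, $\alpha$ the root of $B$ which is not a root of $B'$, and $Q=LN$ the parabolic subgroup which they generate. Let $u_{\pm\alpha}$ be the root homomorphisms given by $\mathrm{SL}_{2}\to L$. Write $x=gK$ with $g=na\,u_{\alpha}(c)$, where $n\in N(F)$, $a\in A(F)$ and $c\in F$. Replacing $c$ by $c+1$ if necessary, we may assume that $r:=-\val(c)\geq0$. Then $u_{\alpha}(c)\in u_{-\alpha}(c^{-1})\alpha^{\vee}(c)K$, so
$$
H_{B}(x)-H_{B'}(x)=r\alpha^{\vee}.
$$
Hence $h_{x}$ is convex. For $h_{x_{0}}-h_{x}$, it suffices to show that $r\leq\val(\alpha(\gamma))$, with equality if $x$ is regular.

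The inequality follows from
$$
\Ad(g^{-1})\gamma\in\gamma+c\,\alpha(\gamma)X_{\alpha}+\kn(F),
$$
where $X_{\alpha}\in\kg$ is a root vector. If it is strict, then both $\alpha(\gamma)$ and $c\,\alpha(\gamma)$ vanish modulo $\ep$. So the reduction $\bar{\gamma}$ of $\gamma$ is fixed by $L$, and the reduction of $\Ad(g^{-1})\gamma$ lies in the $Q$-stable set $\bar{\gamma}+\kn$. Its centraliser therefore has dimension at least $\dim Q-\dim\kn=\dim A+2$, and $x$ is not regular.
\end{proof}

\begin{defn}
For $\nu\in\Lambda_{G}$ and a $(G,M)$-function $h$, put
$$
\xx_{\gamma}^{\nu}(h)=\{x\in\xx_{\gamma}^{\nu}\mid h_{x}\leq h\}.
$$
We call $h$ \emph{admissible} for $(G,\nu)$ if, for all $x\in\xx_{\gamma}^{\nu}$, the function $h-h_{x}$ is convex and vanishes on $\ka_{G}^{*}$. We then call $\xx_{\gamma}^{\nu}(h)$ an \emph{admissible truncation} of $\xx_{\gamma}$.
\end{defn}

\begin{example}\label{exadm}
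By lemma \ref{convex}, $h_{x}$ is the support function of $\ec(x)$, and
$$
F_{\gamma}=\xx_{\gamma}^{\nu_{G}(x_{0})}(h_{x_{0}})
$$
is an admissible truncation.

Let $D$ be as in theorem \ref{main}, and identify it with its convex hull. By definition, $\xx_{\gamma}(D)$ consists of the $x\in\xx_{\gamma}$ with $\ec(x)\subset D+\ka_{G}$. On $\xx_{\gamma}^{\nu}$ this means that $\ec(x)\subset D_{\nu}$, where $D_{\nu}$ is the $\ka_{G}$-translate of $D$ having the same image as $\nu$ in $\ka_{G}$. The support function of $D_{\nu}$ is the sum of $h_{x_{0}}$ and a convex function. So $\xx_{\gamma}(D)$ is a disjoint union of admissible truncations, one for each $\nu$.

The regular families of \cite[theorem 3.5]{chen} are of this form. Indeed, for them $\alpha(e_{P})\geq0$ for all roots $\alpha$ in the unipotent radical of $P$. If such a root separates $P$ from an adjacent $P'$, then $\alpha(e_{P}-e_{P'})\geq0$, so the orthogonal family $(e_{P})$ is positive.
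\end{example}

\subsection{The retractions}\label{secretr}

Let $Q=LN$ be a parabolic subgroup with $L\in\cl(M)$.

\begin{lem}\label{psi}
The map $\psi_{\gamma}:N_{F}\to\kn_{F}$, $n\mapsto\Ad(n^{-1})\gamma-\gamma$, is an isomorphism of $F$-schemes.
\end{lem}

\begin{proof}
The action of $\chi_{Q}$ makes both coordinate rings positively graded polynomial rings, and $\psi_{\gamma}^{*}$ respects the gradings. The differential of $\psi_{\gamma}$ at $1$ is $\ad(\gamma)$, which is invertible on $\kn_{F}$. So $\psi_{\gamma}^{*}$ is surjective by the graded Nakayama lemma, and it is injective because the dimensions agree.
\end{proof}

\begin{prop}\label{smooth}
Let $Y\subset\xx_{\gamma}^{L,\mu}$ be a projective subvariety. Then $U=\xx_{\gamma}\cap f_{Q}^{-1}(Y)$ is a variety, smooth over $Y$, whose fibers are affine spaces. If $Y$ is pure, so is $U$.
\end{prop}

\begin{proof}
Using (a), we view $U$ as the closed sub-ind-scheme of $\xx^{Q}\times_{\xx^{L}}Y$ formed by the classes of those $q$ for which $\Ad(q^{-1})\gamma$ is integral. It will be reduced once it is known to be smooth over $Y$. Work on an affine \'etale chart $\spec(R_{0})$ of $Y$ on which the tautological point is represented by $l\in L(R_{0}\lau)$, and put $\delta=\Ad(l^{-1})\gamma\in\kl(R_{0}\pow)$. The map $\psi_{\delta}$ is conjugate to $\psi_{\gamma}$ under $l$, hence is an isomorphism over $R_{0}\lau$. Writing $q=ln$, we find for every $R_{0}$-algebra $R$ that
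$$
U(R)=\psi_{\delta}^{-1}\big(\kn(R\pow)\big)\big/N(R\pow)\ \subset\ N(R\lau)/N(R\pow).
$$
No sheafification is needed, since $N$-torsors on affine schemes are trivial.

As $\psi_{\delta}^{-1}$ is a polynomial map, the poles of $n$ are bounded independently of $R$, so $U$ is a scheme of finite type. The formula also shows that $U(R)\to U(R/I)$ is onto for every ideal $I$, because $\kn(R\pow)\to\kn((R/I)\pow)$ is. Thus $f_{Q}:U\to Y$ is smooth. The action of $\chi_{Q}$ contracts each fiber to the point $n=1$, so the fibers are affine spaces by (c).

We may assume that $Y$ is connected, so that the fibers have constant dimension $d$. The trace map $Rf_{Q,!}\qlbar\to\qlbar(-d)[-2d]$ is then an isomorphism on stalks. Hence $H^{i}_{c}(U)\cong H^{i-2d}(Y)(-d)$.
\end{proof}

\begin{lem}\label{bounded}
Let $P\in\cp(M)$. A closed subset of $\xx_{\gamma}$ on which $H_{P}$ is bounded is a projective variety.
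\end{lem}

\begin{proof}
Let $x=gK$ run through this subset. We must show that $g$ stays bounded. With the notation of \S\ref{sectrunc}, fix a Borel subgroup $AN_{0}$ and write $x'=anG(\co')$, with $a\in A(F')$ and $n\in N_{0}(F')$. Then $\psi_{\gamma'}(n)$ is integral, so $n$ is bounded by lemma \ref{psi} applied to $\gamma'$. Hence $g=t\omega$, with $t=mam^{-1}\in T(F')$ and $\omega$ bounded in $G(F')$.

For $\sigma\in\gal(F'/F)$, the element $\sigma(t)^{-1}t=\sigma(\omega)\omega^{-1}$ is bounded. So $\val(t)\in X_{*}(T)\otimes\br$ stays at a bounded distance from its Galois average, which lies in $X_{*}(S)\otimes\br$. This subspace injects into $\ka_{M}$, because $S$ is central in $M$. The image of $\val(t)$ in $\ka_{M}$ is $H_{P}(x)-H_{P}(\omega)$, which is bounded by the hypothesis and (\ref{hw}). Therefore $t$ is bounded, and so is $g$.
\end{proof}

\section{Arthur-Kottwitz reduction by minimisation}

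Fix $\nu\in\Lambda_{G}$, a function $h$ admissible for $(G,\nu)$, and any scalar product $(\,\cdot\,,\cdot\,)$ on $V$. For $x\in\xx_{\gamma}^{\nu}$, the function
$$
\varphi_{x}(\lambda)=h(\lambda)-h_{x}(\lambda)+\tfrac12|\lambda|^{2}
$$
is strictly convex and tends to infinity with $|\lambda|$. Let $\lambda(x)$ be its unique minimum point, and put
$$
U_{\lambda}=\{x\in\xx_{\gamma}^{\nu}\mid\lambda(x)=\lambda\}.
$$

\begin{example}
Take $G=\mathrm{SL}_{2}$, $T$ split, $V=\br$ and $h=h_{x_{0}}$, with $\ec(x_{0})=[0,n]$. If $\ec(x)=[a,b]$, then $\lambda(x)$ equals $b-n$ when $b>n$, equals $a$ when $a<0$, and vanishes otherwise. The convexity of $h-h_{x}$ is the inequality $b-a\leq n$, which prevents the first two cases from occurring together.
\end{example}

\begin{lem}\label{strata}
We have $U_{0}=\xx_{\gamma}^{\nu}(h)$. If $\lambda\neq0$ and $U_{\lambda}\neq\emptyset$, then $Q=Q_{\lambda}=LN$ is a proper parabolic subgroup, and $U_{\lambda}=\xx_{\gamma}\cap f_{Q}^{-1}(Y)$ for an admissible truncation $Y$ of $\xx_{\gamma}^{L}$.
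\end{lem}

\begin{proof}
For any $\lambda$, write $Q=Q_{\lambda}=LN$ and consider the $(L,M)$-function $h'=\partial_{\lambda}h+(\lambda,\cdot\,)$. By (\ref{deriv}) we have $\partial_{\lambda}\varphi_{x}=h'-h^{L}_{f_{Q}(x)}$. So, for $x\in\xx_{\gamma}^{\nu}$,
\begin{equation}\label{firstorder}
x\in U_{\lambda}\iff h^{L}_{f_{Q}(x)}\leq h'.
\end{equation}
For $\lambda=0$ this is the first assertion.

Now let $\lambda\neq0$ and $x\in U_{\lambda}$. If $L=G$, then $\lambda\in\ka_{G}^{*}$ and $\varphi_{x}(\lambda)=\frac12|\lambda|^{2}>\varphi_{x}(0)$, which is absurd. Put $\mu=\nu_{L}(f_{Q}(x))$. The two sides of the inequality in (\ref{firstorder}) are linear on $\ka_{L}^{*}$, hence equal there, so $h'=\langle\,\cdot\,,\mu\rangle$ on $\ka_{L}^{*}$. This determines $\mu$ up to torsion. As $\mu$ maps to $\nu$ and the kernel of $\Lambda_{L}\to\Lambda_{G}$ is torsion free, $\mu$ does not depend on $x$. Thus (\ref{firstorder}) gives the required description, with $Y=\xx_{\gamma}^{L,\mu}(h')$.

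Finally, for $y\in\xx_{\gamma}^{L,\mu}\subset\xx_{\gamma}^{\nu}$, the function $h'-h^{L}_{y}=\partial_{\lambda}\varphi_{y}$ is convex and vanishes on $\ka_{L}^{*}$. So $h'$ is admissible for $(L,\mu)$.
\end{proof}

\begin{lem}\label{order}
The vector $\lambda_{0}=0$ and the non-zero $\lambda$ with $U_{\lambda}\neq\emptyset$ can be listed as a finite or infinite sequence $\lambda_{0},\lambda_{1},\dots$ of non-decreasing norm. Each $Z_{n}=U_{\lambda_{0}}\cup\dots\cup U_{\lambda_{n}}$ is a projective variety, and every projective subvariety of $\xx_{\gamma}^{\nu}$ lies in some $Z_{n}$.
\end{lem}

\begin{proof}
A projective subvariety carries finitely many functions $h_{x}$, so it meets finitely many $U_{\lambda}$.

The function $h-h_{x}$ is positively homogeneous, and $s\mapsto\varphi_{x}(s\lambda(x))$ is minimal at $s=1$. Hence $\min\varphi_{x}=-\frac12|\lambda(x)|^{2}$, and for $r\geq0$ we have
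$$
Z(r):=\bigcup_{|\lambda|\leq r}U_{\lambda}
=\big\{x\in\xx_{\gamma}^{\nu}\ \big|\ h_{x}(\eta)\leq h(\eta)+\tfrac12|\eta|^{2}+\tfrac12r^{2}\text{ for all }\eta\in V\big\}.
$$
This set is closed by semicontinuity. On it $H_{P}$ is bounded, because $\langle\eta,H_{P}(x)\rangle\leq h_{x}(\eta)$ for all $\eta$. By lemma \ref{bounded} it is projective. So it contains finitely many non-empty strata, and the list exists.

If $|\lambda|=r$, then $Z(r)\setminus U_{\lambda}$ is the part of $Z(r)$ where the inequality for $\eta=\lambda$ is strict. It is closed, since $h_{x}(\lambda)$ is lower semicontinuous and takes finitely many values on $Z(r)$. Therefore $Z_{n}$ is obtained from $Z(|\lambda_{n}|)$ by removing open subsets.
\end{proof}

\begin{thm}\label{key}
Assume that $\xx_{\gamma}^{L}$ is pure for all $L\in\cl(M)$, $L\neq G$. For every admissible truncation $\xx_{\gamma}^{\nu}(h)$ and every $i$, restriction is an isomorphism
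$$
W_{i-1}H^{i}(\xx_{\gamma}^{\nu})\xrightarrow{\ \sim\ }W_{i-1}H^{i}\big(\xx_{\gamma}^{\nu}(h)\big).
$$
In particular, $\xx_{\gamma}$ is pure if and only if $\xx_{\gamma}^{\nu}(h)$ is.
\end{thm}

\begin{proof}
By induction on $\dim G$, the theorem applies to every $L\neq G$ in $\cl(M)$, and shows that all admissible truncations of $\xx_{\gamma}^{L}$ are pure. By lemma \ref{strata} and proposition \ref{smooth}, $U_{\lambda_{n}}$ is then pure for $n\geq1$. So the outer terms vanish in the exact sequence
$$
W_{i-1}H^{i}_{c}(U_{\lambda_{n}})\to W_{i-1}H^{i}(Z_{n})\to W_{i-1}H^{i}(Z_{n-1})\to W_{i-1}H^{i+1}_{c}(U_{\lambda_{n}}).
$$
As $Z_{0}=\xx_{\gamma}^{\nu}(h)$, the isomorphism follows by passing to the limit, using lemma \ref{order}. The last assertion follows from (b).
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Each $F_{\gamma}^{L}$ is an admissible truncation of $\xx_{\gamma}^{L}$. By induction on $\dim L$, theorem \ref{key} and the hypothesis show that $\xx_{\gamma}^{L}$ is pure for all $L\neq G$. Now apply theorem \ref{key} to $G$ and to the truncations of example \ref{exadm}.
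\end{proof}

\section{The hypothesis on Levi subgroups}\label{seclevi}

The proof of theorem \ref{main} is complete. For theorem \ref{uncond} we need one more tool, a standard consequence of localisation in equivariant cohomology.

\begin{lem}\label{fixed}
Let $Z$ be an ind-variety which is an increasing union of projective $\bbg_{m}$-varieties $Z_{n}$ of dimension at most $d$. If $Z$ is pure, so is its fixed locus $Z^{\bbg_{m}}$.
\end{lem}

\begin{proof}
Put $H^{i}_{\bbg_{m}}(Z)=\varprojlim H^{i}_{\bbg_{m}}(Z_{n})$. The spectral sequences
$$
H^{p}(B\bbg_{m})\otimes H^{q}(Z_{n})\Rightarrow H^{p+q}_{\bbg_{m}}(Z_{n})
$$
are strictly compatible with the weights, and inverse limits of finite dimensional vector spaces are exact. Since $H^{p}(B\bbg_{m})$ is pure of weight $p$, we get $W_{i-1}H^{i}_{\bbg_{m}}(Z)=0$ for all $i$.

The stabilisers on $Z_{n}\setminus Z_{n}^{\bbg_{m}}$ are finite, so its equivariant cohomology with compact support vanishes in degrees greater than $2d$. For $i>2d$ we therefore have
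$$
H^{i}_{\bbg_{m}}(Z)\cong H^{i}_{\bbg_{m}}(Z^{\bbg_{m}})=\bigoplus_{j\geq0}H^{i-2j}(Z^{\bbg_{m}})(-j),
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{uncond}]
Let $L\in\cl(M)$, and choose $\lambda\in V$ such that $Q=Q_{\lambda}$ has Levi factor $L$. The action of $\bbg_{m}$ through $\chi_{Q}$ preserves $\xx_{\gamma}$ and $F_{\gamma}$. Its fixed locus in $\xx$ is $\xx^{L}$, because $\lim_{t\to0}\chi_{Q}(t)x=f_{Q}(x)$. Moreover $\xx_{\gamma}$ has finite dimension. This follows from lemma \ref{bounded}, since $S(F)$ translates $H_{P}$ by a lattice of full rank in $\ka_{M}$.

Suppose that $\xx_{\gamma}$ is pure. By lemma \ref{fixed}, all the $\xx_{\gamma}^{L}$ are pure. By theorem \ref{key}, so are all the $F_{\gamma}^{L}$, including $F_{\gamma}$.

Suppose conversely that $F_{\gamma}$ is pure. Put $y_{0}=f_{Q}(x_{0})$ and $\mu=\nu_{L}(y_{0})$. For $y\in\xx_{\gamma}^{L,\mu}$, the convex function $h_{x_{0}}-h_{y}$ vanishes at $\lambda$, and by (\ref{deriv}) its derivative there is $h^{L}_{y_{0}}-h^{L}_{y}$. Hence the latter is convex, and it is non-negative if and only if $h_{x_{0}}-h_{y}$ is. So
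$$
F_{\gamma}\cap\xx^{L,\mu}=\xx_{\gamma}^{L,\mu}(h^{L}_{y_{0}})
$$
is an admissible truncation of $\xx_{\gamma}^{L}$. It is open and closed in $F_{\gamma}^{\bbg_{m}}$, hence pure by lemma \ref{fixed}. By induction on $\dim L$, theorem \ref{key} now shows that $\xx_{\gamma}^{L}$ is pure for all $L\in\cl(M)$, and in particular for $L=G$.
\end{proof}

\end{document}
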